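# Implementing Effect Handlers in Constant Time, and When This Is Impossible

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the reduction semantics of effect handlers, one step finds the nearest handler for an effect and captures the stack up to it, and one step reinstalls a captured stack. We ask whether a machine can execute these steps in constant time. If boundedly many effect names are on the stack, it can: we give a purely functional implementation with worst-case constant time per step, even for multi-shot continuations. If names are generated freely at run time, it cannot: one fixed program forces every implementation to spend time Ω(T log T) on T steps. For such programs we give implementations that run in time Õ(T^{3/2}) with one-shot continuations and Õ(T²) with multi-shot continuations. Smaller exponents would refute the online matrix-vector conjecture and the k-cycle hypothesis, respectively. Finally, three names, the mask operator and multi-shot continuations suffice to simulate t steps of any multitape Turing machine, on an input of length n, in O(n) + Õ(√t) reduction steps.

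## Introduction

An effect handler lets a computation suspend itself and hand its continuation to an enclosing piece of code. The usual semantics describes this with two rules. One splits the evaluation context at the nearest handler for the effect. The other plugs a captured context back in. Anyone who measures running time by counting reduction steps assumes that both rules are cheap.

Existing implementations do not justify this assumption. Suppose a program nests n handlers for an effect b inside one handler for an effect a, then performs a and resumes, n times. This takes O(n) steps. An implementation that forwards an effect from handler to handler, as Multicore OCaml does [SDW+21], takes time Θ(n²). Other techniques make important special cases fast (§7.2). To our knowledge, it has not been determined whether all cases can be fast at once.

Our starting point is de Vilhena and Pottier's verification of an effect-based library for automatic differentiation [dVP23]. Their OCaml code generates fresh effect names at run time, whereas the calculus in which they verify it has no names. They expect this difference to matter little when reasoning about handlers, and they leave the treatment of names as a direction for research. We show that, when one reasons about time, the treatment of names is decisive. We ask three questions:

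1. *Can effect handlers be implemented in constant time per step?*
2. *What is the cost of telling handlers apart by fresh names?*
3. *What is the cost of the main alternative, masks* [BPPS18], *which make an effect skip a handler?*

### A Bounded Number of Names

Our first contribution is a positive answer to Question 1 when boundedly many distinct names are on the stack at any one time. This covers every program whose effects are declared globally. The number of handlers is unrestricted, handlers may be deep or shallow, and a continuation may be resumed many times in different contexts. The time bound holds for each individual step, although the stack can be exponentially long.

### Fresh Names

Our second contribution answers Question 2. We prove, without any hypothesis, that fresh names rule out constant overhead, even amortized and even with one-shot continuations. The proof applies to any program with the same input-output behavior, hence to the output of any compiler.

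We then give implementations with exponent 3/2 for one-shot continuations and exponent 2 for multi-shot continuations, together with matching reductions. For example, a one-shot program can multiply an n × n Boolean matrix by n vectors, supplied one at a time, in O(n²) steps.

### Masks

Our third contribution concerns Question 3. Masks seem harmless, since they merely add a counter to the search for a handler. Yet, with multi-shot continuations, *one `perform` instruction can evaluate an arbitrary Boolean circuit*. The stack that encodes the circuit is built once, in linearly many steps, and can then be reused at will. It follows that the reduction semantics is quadratically faster than Turing machines on every sufficiently long computation.

### Summary

The table shows the time needed to execute T steps. The notation Õ hides polylogarithmic factors. Only the two entries marked † depend on a hypothesis (§5.2).

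| | One-shot | Multi-shot |
|---|---|---|
| At most k names on the stack | O(k³T) | O(k³T) |
| Unrestricted names, upper bound | O(T^{3/2} log T) | O(T² log T) |
| Unrestricted names, lower bound | Ω(T log T); exponent 3/2 † | Ω(T log T); exponent 2 † |
| Fixed names and masks | O(T log T) | O(T³); simulates T^{2−o(1)} Turing machine steps |

### Outline

We fix a cost model (§1) and show that implementing handlers amounts to implementing a small interface for words (§2). We give the constant-time implementation (§3), followed by upper bounds (§4) and lower bounds (§5) for fresh names. We then study masks (§6), discuss related work (§7), and conclude (§8).

## 1. A Cost Model for Effect Handlers

### 1.1. The Calculus

A *program* is a closed term of an untyped call-by-value λ-calculus with recursion, pairs, sums, machine integers and mutable arrays. It can read integers from an input stream and write integers to an output stream. The calculus also has the following constructs:

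- `fresh ()` returns a new effect name ℓ.
- `perform ℓ v` performs an effect.
- `try_ℓ e with h | r` runs e under a handler for ℓ, with effect branch h and return branch r. The handler is marked as either shallow or deep.
- `continue k v` resumes a continuation.

We view an evaluation context, or *stack*, as a word of frames, with the innermost frame first. Each frame has a *color*. A handler frame for ℓ has color ℓ, and every other frame has color 0. Internally, names are consecutive positive integers.

Programs run on a CEK machine. We write its states as ⟨e | S⟩, leaving environments and the heap implicit. Its ordinary transitions push or pop a bounded number of frames, and a function call leaves no frame of its own. If H is the handler frame (ℓ, h, r), the remaining transitions are:

```
⟨try_ℓ e with h | r   | S⟩      →  ⟨e | H·S⟩
⟨v                    | H·S⟩    →  ⟨r v | S⟩
⟨perform ℓ v          | P·H·S⟩  →  ⟨h v (cont P) | S⟩        if H is shallow
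⟨perform ℓ v          | P·H·S⟩  →  ⟨h v (cont (P·H)) | S⟩    if H is deep
⟨continue (cont P) v  | S⟩      →  ⟨v | P·S⟩
```

In the rules for `perform`, the word P contains no frame of color ℓ.

A *step* is one transition, except that allocating an array of length n counts as n steps. For a fixed program, transitions and the reductions of the usual small-step semantics differ in number by at most a constant factor. A program is *one-shot* if it never resumes the same continuation twice.

### 1.2. Implementations

**Definition 1.1 (Implementation).** An *implementation* of a program p is a deterministic word-RAM program that performs the same reads and writes as p, in the same order, on every input on which p halts. It *runs in time* O(f(T)) if it halts within that time whenever p halts in T steps.

As usual, machine words have Θ(log T) bits. Hidden constants may depend on p. An implementation need not have a stack or resemble p in any way, so our lower bounds cover whole-program optimization. Our upper bounds are achieved by generic abstract machines.

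## 2. An Interface for Control Stacks

### 2.1. The Interface

Consider words whose letters carry a color and a payload. Besides the empty word, the *word interface* has four operations:

- `single f` is the word with the single letter f.
- `concat U V` is the word U·V.
- `first W` is the first letter of W.
- `cut W c` is the triple (P, f, S) such that W = P·f·S and f is the first letter of color c. It fails if there is no such letter.

A client is *linear* if it never uses a word again after passing it to `concat` or to a successful `cut`.

**Lemma 2.1 (From Words to Handlers).** *Each step of a fixed program can be executed with O(1) word operations and O(1) further time. If the program is one-shot, then the interface is used linearly.*

*Proof.* Represent stacks and continuations as words. Pushing a frame uses `single` and `concat`. Popping uses `first`, followed by a `cut` at the color of that letter. Performing an effect uses `cut`, and resuming uses `concat`. A deep handler needs one more `single` and one more `concat`. Environments have bounded size because the program is fixed. A word can be reused only by resuming a continuation twice. ∎

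To support handlers with several effect branches, one can give each letter a bounded set of colors. The structures of §3 and §4 accommodate this without further change.

### 2.2. Programming the Interface with Handlers

Conversely, a program can use continuations as words. Write [ℓ, x] for a letter with color ℓ and payload x. We reserve one name d, which is never the color of a letter. The handlers below are shallow. Their return branches are never reached and are omitted.

```
let reify g    = try_d g (fun () -> (perform d ()) ())
                 with (fun _ k -> k)
let empty ()   = reify (fun t -> t ())
let letter l x = reify (fun t -> try_l t ()
                                 with (fun _ p -> (perform d (p, x)) ()))
let concat u v = reify (fun t -> continue v (fun () -> continue u t))
let cut w l    = try_d continue w (fun () -> (perform l ()) ())
                 with (fun (p, x) s -> (p, x, s))
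```

**Lemma 2.2 (From Handlers to Words).** *This code implements the empty word, one-letter words, concatenation, and cutting at a color that occurs in the word. Each operation takes O(1) steps. Under a linear client, no continuation is resumed twice.*

*Proof.* Let A be the frame `[] ()`, and let D be a handler frame for d. Identify [ℓ, x] with the handler frame installed by `letter`. We represent the word W by `cont (A·W)`. Resuming this continuation with a function t, on a stack S, leads in O(1) steps to the call `t ()` on the stack W·S.

Suppose that, within `reify g`, the function g calls its argument on a stack W·D·S. That argument pushes A and performs d. Since W has no frame for d, `reify` returns `cont (A·W)`. In `empty`, `letter` and `concat`, the word W is respectively empty, [ℓ, x] and U·V.

In `cut`, write W = P·[ℓ, x]·Q, where ℓ does not occur in P. The effect ℓ is performed on the stack A·W·D·S and captures A·P. The effect branch runs on Q·D·S. It pushes A and performs d, which captures A·Q. The result is therefore (P, x, Q).

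Each operation resumes each of its word arguments exactly once. ∎

Two derived operations will be convenient. The operation `split W ℓ` returns (P·[ℓ, x], x, Q). The operation `lookup W ℓ` splits W, concatenates the two parts again, and returns x together with the restored word.

**Remark 2.3.** The reductions of §5 need only `empty`, `letter`, `concat` and `split`, and these can also be written with deep handlers alone. Generate d afresh in each operation, and pass it to the effect branch of a letter as the argument of `perform l`. The code of `cut` then computes `split`. Frames for old delimiters remain in the words, but their names are never performed again.

## 3. Constant-Time Effect Handlers

Balanced trees do not give constant time. With multi-shot continuations they do not even give logarithmic time, because T steps can build a stack of length 2^{Ω(T)}. We therefore balance a word by the set of colors that it contains, and ignore its length.

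We use one known result. Kaplan and Tarjan [KT99] construct purely functional *deques* that support concatenation, as well as insertion and removal at both ends, in worst-case constant time.

**Definition 3.1 (Color Trees).** A *tree* X has an *alphabet* α(X), which is a finite set of colors. It is either a *leaf* or a *node*. A leaf holds one letter, and its alphabet consists of that letter's color. A node (A, q) has alphabet A and a deque q of at least two trees, its children, such that:

- (I1) every child is a leaf whose alphabet is included in A, or a node whose alphabet is *strictly* included in A;
- (I2) the alphabets of any two adjacent children have union A.

A tree denotes the word formed by its leaves, and α(X) is exactly the set of colors in that word. The empty word is represented separately. Alphabets are stored as sorted lists.

By (I1), a tree with alphabet A has height at most |A|. By (I2), the first occurrence of any color lies in one of the first two children. A search therefore never needs the middle of a deque. It remains to maintain these invariants.

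**Lemma 3.2 (Concatenation).** *Two trees X and Y can be concatenated in time O(|A|²), where A = α(X) ∪ α(Y). The result is a node with alphabet A.*

*Proof.* For Z ∈ {X, Y}, let open(Z) be the deque of children of Z if Z is a node with alphabet A. Otherwise, let it be the deque whose only element is Z. In both cases, open(Z) satisfies (I1) and (I2) with respect to A.

Write open(X) = p·x and open(Y) = y·q, where x and y are trees. Define

$$
\mathit{concat}(X,Y)=
\begin{cases}
(A,\; p\cdot x\cdot y\cdot q) & \text{if } \alpha(x)\cup\alpha(y)=A,\\
(A,\; p\cdot \mathit{concat}(x,y)\cdot q) & \text{otherwise.}
\end{cases}
$$

In the first case, both invariants are immediate.

In the second case, by induction on |A|, z = concat(x, y) is a node whose alphabet is strictly included in A. This gives (I1). Since α(z) contains α(x) and α(y), invariant (I2) holds between z and its neighbors. The result has at least two children: if p and q were both empty, we would have x = X and y = Y, and the first case would apply.

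The recursion has at most |A| levels. Each level performs O(1) operations on deques and on sets of size at most |A|. ∎

**Lemma 3.3 (Cutting).** *A tree with alphabet A can be cut at a color c in time O(|A|³).*

*Proof.* If c ∉ A, fail. Otherwise, the case of a leaf is immediate.

In a node with children x₁, x₂, …, let xᵢ be the first child whose alphabet contains c. By (I2), i ≤ 2. Recursively cut xᵢ into (P, f, S).

Let L be the empty word if i = 1, and x₁ if i = 2. Let R represent the children after xᵢ. If there is none, R is empty. If there is one, R is that child. If there are at least two, they inherit (I1) and (I2), and R is the node that they form with alphabet A. Thus R is obtained in constant time.

Return (concat(L, P), f, concat(S, R)). There are O(|A|) levels of recursion, each with two concatenations. ∎

**Theorem 3.4 (Constant-Time Handlers).** *There is an abstract machine with the following property. If the stack of an execution never holds handlers for more than k distinct names, where k ≥ 1, then the machine executes every step in worst-case time O(k³).*

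*Proof.* Every word used in Lemma 2.1 is a factor of the stack at some moment, so it has at most k + 1 colors. The operation `first` descends through O(k) leftmost children. Lemmas 3.2 and 3.3 cover the other operations. No tree is ever mutated, so a continuation can be resumed any number of times. ∎

The machine need not know k, and the total number of names generated is irrelevant. For example, each evaluation of a derivative in the library of [dVP23] generates two names. A client that evaluates any number of derivatives, nests them to a bounded depth, and uses finitely many effects of its own runs with constant overhead.

## 4. Two Implementations of Fresh Names

In general, k can be of order T, and Theorem 3.4 then gives only O(T⁴). We now give better bounds. In this section, N = O(T) bounds the number of word operations and the number of colors.

### 4.1. One-Shot Continuations

**Theorem 4.1.** *Every one-shot program has an implementation that runs in time O(T^{3/2} log T).*

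*Proof.* Suppose first that N is known, and let B = ⌈√N⌉. Call a color *heavy* once more than B letters of that color have been created, and *light* until then. At most B colors ever become heavy. For each light color, keep a list of its letters.

The client is linear, so each letter belongs to at most one word. Store each word in a mutable AVL tree with parent pointers. Each node records the size of its subtree and a vector of B bits that tells which heavy colors occur in it.

Concatenating two such trees, or splitting one at a given node, modifies O(log N) nodes. It therefore takes time O(B log N). When a color becomes heavy, we set its bit on the paths from its B + 1 letters to their roots, within the same time.

It remains to locate the first letter of color c in a word W. If c is heavy, descend from the root, guided by the bit vectors. If c is light, climb from each of its at most B letters to the root. This reveals whether the letter belongs to W and, using the sizes, its position. Select the least position in W.

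Every operation thus takes time O(√N log N). If N is unknown, double an estimate whenever it is exceeded, and restart on the recorded input, suppressing the outputs already made. The costs form a geometric series. ∎

### 4.2. Multi-Shot Continuations

With multi-shot continuations, we represent words by a shared graph of binary concatenations. A cut can create Θ(N) nodes. Giving each of them its own set of colors would take quadratic time per operation. We show that all of these nodes can share two new tables.

For a word X, let F(X) list its distinct colors in the order in which a left-to-right scan first meets them. Define L(X) likewise for a right-to-left scan. Both lists have the same length n(X). We rely on the following observation:

> If U is a prefix of X, then F(U) is an initial segment of F(X). If U is a suffix of X, then L(U) is an initial segment of L(X).

A *table* is an array of distinct colors, together with the inverse array that maps colors to their ranks. A *node* is a letter or a pair of nodes. A node that denotes X stores n(X) and pointers to two tables, which begin with F(X) and L(X) respectively. A color occurs in X exactly when it appears among the first n(X) entries. Either table allows this test in constant time.

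**Theorem 4.2.** *Every program has an implementation that runs in time O(T² log T).*

*Proof.* The operations `single` and `concat` create one node and two tables, in time O(N). They increase the greatest height of a node by at most one. We shall see that `cut` does not increase it. Heights are therefore at most N, and `first` takes time O(N).

To cut X at c, descend to the first letter of color c, going left whenever the left child contains c. We construct the word to the right of this letter. The word to its left is constructed symmetrically, with the roles of F and L exchanged.

Let V₁, …, V_q be the nodes at which the descent went left, listed from the deepest upward. Let Rⱼ be the right child of Vⱼ, and put Sⱼ = R₁⋯Rⱼ. The desired word is S_q, or the empty word if q = 0. Represent S₁ by R₁ and, for j > 1, represent Sⱼ by a new pair (Sⱼ₋₁, Rⱼ). By induction, its height is at most that of Vⱼ. We fill in the new nodes in two passes.

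*First pass.* The word Sⱼ is a suffix of Vⱼ, so it can share the L-table of Vⱼ. An entry of L(Vⱼ) belongs to the initial segment L(Sⱼ) exactly when it occurs in Sⱼ₋₁ or in Rⱼ. If we proceed by increasing j, this test takes constant time. Binary search therefore finds n(Sⱼ) in time O(log N).

*Second pass.* Every Sⱼ is a prefix of S_q, so all the new nodes can share one table for F(S_q). To compute it, take each color of S_q and find by binary search the least j such that it occurs in Sⱼ. Its first occurrence in S_q is then its first occurrence in Rⱼ. Sort the colors by j, breaking ties by their rank in F(Rⱼ).

Both passes take time O(N log N). Lemma 2.1 concludes the proof. ∎

## 5. Lower Bounds for Fresh Names

By Lemma 2.2, we can describe programs in terms of words. By Remark 2.3, the results of this section hold with shallow handlers alone, and also with deep handlers alone.

### 5.1. Constant Overhead Is Impossible

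**Theorem 5.1.** *There is a one-shot program every implementation of which takes time Ω(T log T) on infinitely many inputs.*

*Proof.* We use the permutation problem and the information-transfer argument of Pătraşcu and Demaine [PD06].

*The program.* It reads m and maintains permutations π₁, …, π_m of {1, …, m}, which are initially the identity. It then runs m rounds. In each round it reads an index i, writes the product πᵢ ∘ ⋯ ∘ π₁, reads a permutation σ, and replaces πᵢ with σ.

It generates names a₀, …, a_m. Besides storing the permutations in arrays, it maintains for each x the word

$$
W_x=[a_0,x]\cdot[a_1,\pi_1x]\cdot[a_2,\pi_2\pi_1x]\cdots[a_m,\pi_m\cdots\pi_1x].
$$

Building these words takes O(m²) steps. To write a product, the program looks up aᵢ in every word.

To replace πᵢ, it splits every word at aᵢ₋₁. If a prefix ends in [aᵢ₋₁, y], then the corresponding suffix begins with [aᵢ, πᵢy], and is stored in an array at index πᵢy. The prefix that ends in [aᵢ₋₁, y] is then concatenated with the suffix at index σy.

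The words are used linearly. A round takes Θ(m) steps, so T = Θ(m²).

*The lower bound.* Let m be a large power of two. In round t, for 0 ≤ t < m, supply the index 1 + rev(t), where rev reverses a string of log₂ m bits. Supply also an independent, uniformly random permutation σ_t. Each index is replaced exactly once.

Consider a dyadic interval of rounds, with first half I and second half J, each of length h. In increasing order, the indices of these rounds alternate between I and J, starting with I. Fix σ_t for all t ∉ I.

The outputs during J determine all σ_t with t ∈ I. Indeed, if we examine these outputs by increasing index, each is a product with exactly one factor not yet known, and we can solve for that factor. These outputs therefore have entropy h log₂(m!).

Let Z be the number of memory cells that are read during J at a moment when their latest write occurred during I. The memory at the start of I is fixed, and so are the inputs during J. We can therefore replay J from the registers at the start of J and the addresses and contents of these Z cells. This description has O((Z + 1) log m) bits. Comparing with the entropy gives E[Z] = Ω(hm).

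A read is counted for at most one dyadic interval, namely the smallest one that contains both the read and the latest write. For each of the log₂ m values of h, there are m/(2h) intervals. The expected number of reads is thus Ω(m² log m), and some input attains this bound. ∎

### 5.2. The Exponents 3/2 and 2

In *online matrix-vector multiplication* (OMv), one receives an n × n Boolean matrix M and then n vectors. Each product Mv must be returned before the next vector is read.

**Hypothesis 5.2 (OMv [HKNS15]).** For every ε > 0, OMv cannot be solved in total time O(n^{3−ε}).

**Hypothesis 5.3 (k-Cycle [AHR+19]).** For every ε > 0, there is an r such that no randomized algorithm detects cycles of length r in directed graphs with m edges in time O(m^{2−ε}).

Several other hypotheses of this kind have recently been refuted [AVW26, Fis26]. We therefore state our results as reductions, which are valid whatever happens to these two.

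**Theorem 5.4.** *There is a one-shot program that solves OMv in O(n²) steps. An implementation of it in time O(T^α) solves OMv in time O(n^{2α}).*

*Proof.* Generate names a₁, …, aₙ. For each column j, build the word Cⱼ that consists of the letters [aᵢ, 1] with Mᵢⱼ = 1. Build also the word E = [a₁, 0]⋯[aₙ, 0]. This takes O(n²) steps.

Given a vector v with support {j₁, …, j_r}, form the word

$$
C_{j_1}\cdot s_1\cdot C_{j_2}\cdot s_2\cdots C_{j_r}\cdot s_r\cdot E,
$$

where each separator s_q is a letter with a fresh name. Looking up aᵢ in this word returns (Mv)ᵢ.

Once the product has been written, split the word successively at s₁, …, s_r. This recovers E and the columns. Each of these columns now ends in an extra letter whose name is never used again. The words are used linearly, and each vector costs O(n) steps. ∎

Under Hypothesis 5.2, the exponent in Theorem 4.1 is thus optimal. Much less is needed to conclude that the overhead is polynomial: it suffices that OMv require time n^{2+ε} for some ε > 0. An exponent α < 9/8 would already multiply Boolean matrices, online, faster than the recent offline bound n^{9/4+o(1)} [Ope26].

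**Theorem 5.5.** *There is a program that reads a directed acyclic graph of size m and answers m reachability queries in O(m) steps. For every fixed r, an implementation of it in time O(T^α), with α ≥ 1, yields a randomized algorithm that detects directed cycles of length r in time O(m^α).*

*Proof.* Generate a name a_u for each vertex u. In reverse topological order, build

$$
R_u=[a_u,1]\cdot\prod_{u\to v}R_v .
$$

This takes one concatenation per edge. The name a_v occurs in R_u exactly when u reaches v. Let E consist of all the letters [a_v, 0]. A query (u, v) is answered by looking up a_v in R_u·E.

To detect cycles, use color-coding [AYZ95]. Assign each vertex a random layer in ℤ/rℤ, and keep only the edges from each layer to the next. Split each vertex of layer 0 into a source copy and a sink copy. The resulting graph is acyclic. Ask whether some source reaches its own sink copy.

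A positive answer witnesses a simple cycle of length r. Conversely, a given cycle of length r survives with probability at least r^{−r}. A number of repetitions that depends only on r suffices. ∎

Under Hypothesis 5.3, the exponent in Theorem 4.2 is thus optimal.

## 6. Computing with Masks

We now fix the set of names and add the construct `mask_ℓ e`, called *lift* by Biernacki et al. [BPPS18]. It pushes a mask frame for ℓ, which is popped when e returns.

The *ℓ-height* of a word is its number of mask frames for ℓ minus its number of handler frames for ℓ. An effect ℓ is now caught by the handler that ends the shortest prefix of the stack with ℓ-height −1. Without masks, this is the rule of §1.1.

The term `reify (fun t -> mask_l (t ()))` builds a word that consists of one mask. We never mask d, so the proof of Lemma 2.2 still applies. The operation `cut W ℓ` now cuts W at the handler that catches ℓ.

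Besides d, we use two names, a and b. Throughout this section, (p, q) stands for either (a, b) or (b, a). We write p⁺ for a mask and p⁻ for a handler letter, whose payload is 0 unless stated otherwise.

### 6.1. Numerals and Rulers

We store a number as a height. An effect p consumes the p-height of a word, and the q-height of the captured prefix is the result.

**Definition 6.1 (Numeral).** A *p-numeral of value x* is a word with p-height x and q-height 0, no prefix of which has negative p-height or negative q-height.

For example, (p⁺)ˣ is a p-numeral of value x. Concatenating p-numerals adds their values.

**Definition 6.2 (Ruler).** A *ruler from p to q* for a sequence f(0), …, f(n−1) of natural numbers is a word R such that:

1. R has p-height −n and q-height 0;
2. every prefix of R has p-height at least −n and q-height at least 0;
3. for each x < n, the shortest prefix of R with p-height −(x+1) has q-height f(x).

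We call n the *span* of R. For example, a⁻·b⁺·a⁻·b⁻ is a ruler from a to b for the sequence (0, 1).

**Lemma 6.3 (Applying a Ruler).** *Let R be a ruler from p to q for f, with span n. Let X be a p-numeral of value x < n. Then the prefix returned by `cut (X·R) p` is a q-numeral of value f(x).*

*Proof.* The shortest prefix of X·R with p-height −1 is X·R′, where R′ is the shortest prefix of R with p-height −(x+1). Its last letter is a handler for p. Removing that letter leaves a word with p-height 0 and q-height f(x). None of its prefixes has negative p-height, by minimality. None has negative q-height, by Definitions 6.1 and 6.2. ∎

**Lemma 6.4 (Building Rulers).** *Let R be a ruler from p to q for f, with span n.*

1. *The letter p⁻ is a ruler for the sequence (0).*
2. *If R′ is a ruler from p to q for f′, then R·R′ is a ruler for f followed by f′.*
3. *For y ≥ 0, the word (q⁺)ʸ·R·(q⁻)ʸ is a ruler for x ↦ f(x) + y.*
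4. *For 0 ≤ w ≤ n, the word (p⁺)ʷ·R·(p⁻)ʷ is a ruler for the sequence f(w), …, f(n−1) followed by w zeros.*

*Proof.* In each case, conditions 1 and 2 of Definition 6.2 are immediate. We check condition 3, which is trivial for item 1.

For item 2, the p-heights −1, …, −n are first reached within R. Lower heights are first reached within R′, which is entered with p-height −n and q-height 0.

For item 3, the p-heights within R are unchanged, and the q-heights are raised by y.

For item 4, if x + w < n, then the p-height −(x+1) is first reached where R alone reaches −(x+w+1). Otherwise, it is first reached within the final run of handlers, where the q-height is 0. ∎

### 6.2. A Circuit in One Effect

Consider a Boolean circuit with binary gates, m inputs and m′ outputs. Each output is an input, a gate, or the constant 0. Reading bit strings as binary numbers, the circuit computes a function g from [0, 2^m) to [0, 2^{m′}).

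**Lemma 6.5 (Circuits as Rulers).** *Let L be an even number, at least twice the number of gates. Given the circuit, a program can build, in O(L + m + m′) steps, a ruler from p to q for a sequence f of length 2^{L+m} such that*

$$
f(2^L z)=2^L g(z)\qquad\text{for all } z<2^m .
$$

*Proof.* Add unused gates so that there are exactly L/2. We assign a *field* of bit positions to each input and each gate. Input i owns position L + i. Each gate owns two consecutive positions below L, one for each operand. The gates receive decreasing positions in topological order.

For an input or gate v, define the following.

- Let n_v = 2^j, where j is the lowest position in the field of v.
- For a possible content u of that field, let val_v(u) be the resulting value of v. It is u for an input, and the gate's function of the two bits of u for a gate.
- Let w_v be the sum of 2^j over the operand positions j that v feeds. These positions lie below the field of v, so w_v < n_v.
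- Let y_v be the sum of 2^{L+i} over the outputs i that are equal to v.

We build a ruler R_v for each v, from the lowest field to the highest. Let R be the ruler built for the field just below that of v, or p⁻ if there is none. By induction, its span is n_v. Put

$$
B_0=R,\qquad
B_1=(q^+)^{y_v}\,(p^+)^{w_v}\,R\,(p^-)^{w_v}\,(q^-)^{y_v},\qquad
R_v=\prod_{u}B_{\mathrm{val}_v(u)},
$$

where u ranges in increasing order over the two or four possible contents of the field.

By Lemma 6.4, B₀ and B₁ are rulers of span n_v, so R_v is a ruler of span 2n_v or 4n_v, as the induction requires. Let f_R and f_v be the sequences of R and R_v. For x < n_v, the same lemma gives

$$
f_v(u\,n_v+x)=
\begin{cases}
f_R(x) & \text{if } \mathrm{val}_v(u)=0,\\
y_v+f_R(x+w_v) & \text{if } \mathrm{val}_v(u)=1 \text{ and } x+w_v<n_v .
\end{cases}
$$

Let f be the sequence of the last ruler built. Unfold this equation, starting from f(2^L z) and moving from the highest field down. The argument satisfies the following invariant:

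- each remaining input position holds the corresponding bit of z;
- each remaining operand position holds the value of its source if that source has been processed, and 0 otherwise.

When v is reached, all of its sources have been processed. Hence val_v(u) is its true value on input z. The positions that v feeds still hold 0. Adding w_v therefore causes no carry, keeps the argument below n_v, and preserves the invariant.

The unfolding ends at the ruler p⁻, which contributes 0. Thus f(2^L z) is the sum of y_v over all v whose value is 1. This sum is 2^L g(z).

For the cost, first build the 2^j-th powers of the letters p⁺, p⁻, q⁺ and q⁻, for all j ≤ L + m + m′, by repeated doubling. The powers with exponents w_v and y_v then take O(1) concatenations per wire. Each R_v takes O(1) more. ∎

Fix one value of L that is large enough for all the circuits in use. *Encode* a bit string z by an a-numeral of value 2^L z. Once the rulers and the powers of letters have been built, the following operations are available.

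**Applying a circuit.** Apply its ruler from a to b, then the ruler of the identity circuit from b to a. By Lemma 6.3, this turns an encoding of z into an encoding of g(z), in O(1) steps.

**Several arguments and results.** To combine a constant number of encoded strings, shift each into its own range of bits, using a circuit without gates. Then concatenate the numerals. Use one circuit for each result. This also takes O(1) steps.

**Writing.** A string of r bits is encoded in O(r) steps by concatenating powers of a⁺.

**Reading.** Let X be an a-numeral of value x < 2^{j+1}. Cut the word

$$
X\cdot[a,0]^{2^j}\cdot[a,1]^{2^j}
$$

at a. The payload returned is bit j of x. If it is 1, append (a⁻)^{2^j} to X, which gives a numeral of value x − 2^j. Proceeding from the highest bit down, an encoded string of r bits is read in O(r) steps.

### 6.3. A Quadratic Speedup

We use the theorem of Pippenger and Fischer [PF79] in its usual uniform form. If a multitape Turing machine computes a function in time O(m) on inputs of length O(m), then that function has circuits of size O(m log m), which can be constructed in time Õ(m).

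**Theorem 6.6 (Speedup).** *For every deterministic multitape Turing machine M, there is a program with three effect names, shallow handlers and masks that has the following property. Given an input of length n and a bound t, it decides whether M accepts within t steps, and it takes O(n) + Õ(√t) steps to do so.*

*Proof.* Let m = ⌈√t⌉. Divide each tape into blocks of m cells. A block, including a mark for the head if the head is there, is a string of O(m) bits. Store each block as one encoded string, and do the same for the control state. Keep the blocks of each tape in two lists, on either side of the current block. All unvisited blank blocks share one numeral. Encoding the initial configuration takes O(n + m) steps.

A *phase* simulates m steps of M. During a phase, each head stays within its current block and the two adjacent blocks. Consider the function that takes the control state and these three blocks of every tape. It returns their new contents, together with O(1) status bits that tell which block holds each head and whether M has accepted. A Turing machine computes this function in time O(m). We therefore obtain circuits for it, and by Lemma 6.5 their rulers, in Õ(m) steps. We do the same for a final, shorter phase, if one is needed.

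A phase now takes O(1) steps. It applies these circuits, reads the status bits, and moves O(1) numerals between lists. The blocks themselves are never decoded. There are O(t/m) phases, so the total number of steps is O(n + t/m) + Õ(m). ∎

**Corollary 6.7.** *For programs with three names and masks, the following statements hold.*

1. *There is a program that no multitape Turing machine implements in time O(T^{2−ε}), for any ε > 0.*
2. *Suppose that every program has a word-RAM implementation in time O(T^α). Then a word RAM can simulate t ≥ n² steps of any multitape Turing machine in time Õ(t^{α/2}).*

*Proof.* By the time hierarchy theorem [HS66], some language is decidable in time O(n²) on a multitape Turing machine, but not in time O(n²/log² n). By Theorem 6.6, a program decides it in Õ(n) steps. This proves the first statement. The second follows directly from Theorem 6.6. ∎

Thus a compiler that achieved any exponent α < 2 would give a polynomial speedup of *every* sufficiently long Turing machine computation. The classical speedup of Turing machines by RAMs is only logarithmic [HPV75].

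The cost of masks nevertheless remains polynomial, and multi-shot continuations are essential to it.

**Proposition 6.8.** *A program with a fixed set of names and masks has an implementation in time O(T³). If it is one-shot, it has an implementation in time O(T log T).*

*Proof.* For each name, annotate every node of a word's representation with the word's height for that name and the least such height of a prefix. These numbers are computed from those of the children with O(1) additions and comparisons. They guide the descent to the shortest prefix of height −1.

In the shared representation of §4.2, without its tables, an operation visits and creates O(T) nodes, and the numbers have O(T) bits. In the one-shot case, use AVL trees. An operation then visits O(log T) nodes, and the numbers fit in a machine word. ∎

## 7. Related Work

We discuss in turn the ideas that our proofs borrow (§7.1), implementations of effect handlers (§7.2), and reasoning about their cost (§7.3).

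### 7.1. Sources of Inspiration

Color trees rest on the deques of Kaplan and Tarjan [KT99]. Decomposing a word by induction on its alphabet is an old idea in semigroup theory, and Simon's factorization forests [Sim90] are a general source of bounded-height decompositions. Our contribution there is an invariant that survives persistent concatenation and cutting at constant cost. The distinction between heavy and light colors in §4.1 is a standard technique.

In Theorem 5.1, the hard problem and the counting argument are due to Pătraşcu and Demaine [PD06]. The new part is the program that solves this problem in O(m²) steps.

Multi-shot stacks are grammar-compressed strings. Bille, Cording and Gørtz [BCG14] study next-occurrence queries on a static grammar, whereas our grammars grow through cuts. Belazzougui, Puglisi and Tabei [BPT14] relate rank queries on grammars to path counting in acyclic graphs, and Theorem 5.5 uses the same unfolding of a graph into a word. De and Kempa [DK26] give further hardness results for queries on compressed strings over large alphabets.

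Laying out the wires of a circuit as the bits of one large number is the idea behind Karloff and Ruzzo's proof that the superincreasing knapsack problem is P-complete [KR89]. Lemma 6.5 realizes such a computation within one search for a handler, and returns its result in a form that the next search can consume.

### 7.2. Implementations of Effect Handlers

Segmented representations of the stack [DPS07, HLA20, SDW+21] skip ordinary frames, but visit the intervening handlers one at a time. Van der Ploeg and Kiselyov [vdPK14] use catenable sequences to make the composition of continuations cheap. Evidence passing [XL21] finds handlers quickly and runs tail-resumptive operations in place, while general capture still traverses the context. Lexically scoped handlers permit direct jumps to a handler [MGLZ24]. We know of no earlier implementation that meets the bound of Theorem 3.4, and of no earlier lower bound on implementations of effect handlers.

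### 7.3. Reasoning about Cost

Hillerström, Lindley and Longley [HLL24] show that handlers solve a higher-order counting problem asymptotically faster than a base language without them. Their lower bound concerns programs at a fixed higher-order type. Ours concern whole programs with integer input and output, and arbitrary machine code.

Time credits [MJP19] allow one to bound step counts in Separation Logic. For effect handlers, Theorem 3.4 shows that such counts can be realized as running times when few names are on the stack. Theorem 5.1 shows that, with unrestricted names, no compiler can guarantee this.

## 8. Conclusion

The cost of effect handlers depends on how an effect identifies its handler. With boundedly many names on the stack, every step can be executed in constant time. With unrestricted fresh names, this is impossible, and we obtain the exponents 3/2 and 2 together with matching reductions. With masks and multi-shot continuations, a single step can evaluate a whole circuit.

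These results have limits. The optimality of the two exponents is conditional, and our unconditional word-RAM bound is Ω(T log T). For masks, the unconditional quadratic bound concerns Turing machines. On the word RAM, we have only the implication in Corollary 6.7 and a cubic upper bound.

Our calculus is untyped, and an effect type system may reject the programs of §5 and §6. It would be valuable to know which type systems guarantee constant overhead. Finally, we have not measured color trees in practice, analyzed their space usage, or machine-checked our proofs.
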